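\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{The arc space of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E18, 14M27; Secondary 14B05.}
\keywords{Arc spaces, Nash problem, spherical varieties, colors, essential divisors.}

\begin{abstract}
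We solve the generalized Nash problem for the invariant valuations on an arbitrary spherical variety. Containments among maximal divisorial sets are governed by the monoid that colors and invariant valuations generate inside a colored cone. This gives a combinatorial description of the Nash valuations of every spherical variety. We then prove that the Nash map is bijective under a condition on the spherical roots. The condition holds for all horospherical varieties, all normal embeddings of reductive groups, and all Levi-spherical Schubert varieties in full flag varieties of any type. The threefolds of Johnson and Koll\'ar show that it cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Nash proposed comparing the families of arcs through the singular locus of a variety with the divisors that no resolution can avoid \cite{Nas95}. Each family determines such a divisor. The resulting \emph{Nash map} is bijective for surfaces \cite{FP12,dFD16} and for toric varieties \cite{IK03}, but not in general \cite{IK03,dF13,JK13}.

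Behind this lies a finer question. Every divisorial valuation $v$ determines an irreducible closed set of arcs $\cC_v$, and the \emph{generalized Nash problem} asks when $\cC_v\supseteq\cC_w$. Docampo and Nigro studied this question on the Grassmannian \cite{DN17}. They pointed out that it was understood for the invariant valuations on toric varieties \cite{Ish08} and on determinantal varieties \cite{Doc13}, and in very few other cases. Non-rational varieties with a torus action of complexity one have since been added to the list \cite{BLM22}.

Toric and determinantal varieties are both spherical. In this paper we solve the generalized Nash problem for the invariant valuations on all spherical varieties, and we apply the solution to the Nash problem itself. We now state the results precisely.

\subsection*{The generalized Nash problem}

Let $G$ be a connected reductive group over $\C$, with Borel subgroup $B$. Let $X$ be a \emph{spherical variety}, that is, a normal $G$-variety with an open $B$-orbit. The weights of the $B$-eigenfunctions in $\C(X)$ form a lattice $M$, with dual $N$. Orders of vanishing attach a vector $\rho(D)\in N$ to every $B$-stable prime divisor $D$. Those $D$ which are not $G$-stable are the \emph{colors}. The $G$-invariant valuations with integer values are the lattice points of a polyhedral cone $\mathcal V\subseteq N_{\mathbb Q}$.

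Let $w\in\mathcal V\cap N$ have a center on $X$. We write $\sigma_w$ for the cone spanned by the vectors $\rho(D)$, where $D$ ranges over the $B$-stable prime divisors containing this center. We write $\mathcal F_w$ for the set of colors among these divisors. Thus $(\sigma_w,\mathcal F_w)$ is a colored cone in the sense of Luna and Vust. Consider the finitely generated monoid
\[
\Gamma_w=(\mathcal V\cap\sigma_w\cap N)+\sum_{D\in\mathcal F_w}\mathbb Z_{\ge0}\,\rho(D).
\]

\begin{main}\label{main-order}
Let $X$ be any spherical variety, and let $v,w\in\mathcal V\cap N$ have centers on $X$. Then
\[
\cC_v\supseteq\cC_w\qquad\Longleftrightarrow\qquad v\in\sigma_w\quad\text{and}\quad w-v\in\Gamma_w.
\]
\end{main}

We write $v\preceq w$ for this relation. The monoid $\Gamma_w$ need not be saturated, so $v\preceq w$ is in general a stronger condition than the pointwise inequality $v\le w$.

The parametrization of orbits of arcs by invariant valuations goes back to Luna and Vust \cite{LV83}; see also \cite{GN10,BM13}. Besides the toric and determinantal cases, closure relations were known in the loop spaces of symmetric varieties (see \cite{CY23}). The closest precedent is due to Sakellaridis and Wang \cite{SW22}. They obtained closure relations of this kind, in a global model of the arc space, for affine spherical varieties whose dual group is the full Langlands dual of $G$. Theorem~\ref{main-order} has no hypothesis on $X$.

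\subsection*{The Nash problem}

A description of the image of the Nash map follows at once.

\begin{main}\label{main-nash}
The Nash valuations of a spherical variety $X$ are the $\preceq$-minimal elements among the valuations in $\mathcal V\cap N$ centered in $\Sing(X)$.
\end{main}

It is harder to decide whether these are all the essential valuations, because this requires constructing resolutions. Recall that $\mathcal V$ is cut out by a minimal set of inequalities $\langle v,\gamma\rangle\le0$, with $\gamma\in M$ primitive. These $\gamma$ are the \emph{spherical roots}. Each of them is a non-negative combination of simple roots of $G$.

\begin{main}\label{main-bij}
Let $X$ be a spherical variety satisfying the following condition.
\begin{itemize}
\item[$(*)$] Every spherical root involves, with coefficient $1$ or $1/2$, a simple root which is involved in no other spherical root.
\end{itemize}
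Then the Nash map for $X$ is bijective.
\end{main}

Condition $(*)$ depends only on the open $G$-orbit, so the theorem applies to all of its embeddings at once. For a torus it is the theorem of Ishii and Koll\'ar \cite{IK03}. It also covers horospherical varieties, normal reductive monoids and group compactifications, and Levi-spherical Schubert varieties in full flag varieties (Corollary~\ref{classes}).

Some hypothesis is needed. The counterexamples $xy=z^2-u^m$ of \cite{JK13}, with $m\ge5$ odd, are spherical, and their spherical root is twice a simple root. We do not claim that $(*)$ is optimal. For instance, we do not decide bijectivity for the embeddings of $\mathrm{GL}_{2n}/\mathrm{Sp}_{2n}$ with $n\ge4$, although Theorem~\ref{main-nash} computes their Nash valuations.

\subsection*{The method}

The open $B$-orbit is the product of a unipotent group and a torus. We build curves in $X$ by prescribing the divisor of the torus coordinate and the polar parts of the unipotent coordinate. This is an elementary form of the factorization property of the Zastava spaces used in \cite{GN10,SW22}. Letting the points of the divisor collide proves the containments in Theorem~\ref{main-order}.

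For Theorem~\ref{main-bij} we study the affine cone formed by these curves. Depending on the size of its central fiber, we extract one of two kinds of special arcs. Each kind can be spread out to a smooth birational model of $X$. These models are in general not $G$-equivariant.

\section{Generalities on arc spaces}

\subsection*{Maximal divisorial sets}

We work over $\C$. Let $v=q\cdot\ord_E$, where $E$ is a smooth prime divisor on a smooth variety with a birational morphism to $X$. The set $\cC_v\subseteq J_\infty X$ is the closure of the image of the arcs having contact $q$ with $E$. It is irreducible, and its generic arc induces $v$. For the trivial valuation we put $\cC_0=J_\infty X$. If $\cC_v\supseteq\cC_w$, then $v\le w$ on the functions that are regular at the center of $w$.

We use Reguera's curve selection lemma \cite[Corollary 4.8]{Reg06} in the following form. If $\cC_v\supsetneq\cC_w$, there are a field $k$ and a \emph{wedge} $\Spec k[[s,t]]\to X$ with two properties. Its special arc, given by $s=0$, is the generic point of $\cC_w$. Its generic arc, defined over $k((s))$, lies in $\cC_v\setminus\cC_w$.

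\subsection*{Nash valuations and essential valuations}

Let $Z\subsetneq X$ be a closed set containing $\Sing(X)$. The set of arcs centered in $Z$ has finitely many fat irreducible components, and they have the form $\cC_v$ \cite{dFEI08}. These $v$ are the \emph{Nash valuations} of $(X,Z)$.

A valuation $\ord_E$ is \emph{essential} for $(X,Z)$ if its center is an irreducible component of $f^{-1}(Z)$ for every resolution $f$ which is an isomorphism over $X\setminus Z$. Nash valuations are essential, and for $Z=\Sing(X)$ this inclusion is the Nash map. Some authors allow resolutions which modify $X\setminus Z$. This can only shrink the set of essential valuations, so Theorem~\ref{main-bij} holds with either convention.

\begin{lemma}\label{criterion}
Let $p\colon W\to X$ be a birational morphism from a smooth variety, not necessarily proper. Assume that every $p$-exceptional prime divisor maps into $Z$. If a valuation $w$ has a center on $W$ which is strictly contained in a prime divisor mapping into $Z$, then $w$ is not essential.
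\end{lemma}

\begin{proof}
Over the smooth variety $X\setminus Z$ the exceptional locus has pure codimension one, so it is empty. Hence $p$ is an open immersion over $X\setminus Z$. Glue $W$ to $X\setminus Z$ along $p^{-1}(X\setminus Z)$. The result is smooth and separated. Compactify it over $X$, and resolve without changing the smooth locus. We obtain a resolution which is an isomorphism over $X\setminus Z$ and contains $W$ as an open set.
\end{proof}

\section{Spherical varieties}

Apart from two elementary lemmas, this section recalls standard facts. We refer to \cite{BLV86} and \cite[\S29]{Tim11} for the local structure, to \cite{Kno91} for embeddings, and to \cite{Lun97,Lun01} and \cite[\S30]{Tim11} for colors.

\subsection*{Local structure}

Let $X^\circ$ be the open $B$-orbit and $P\supseteq B$ its stabilizer. Let $U$ be the unipotent radical of $P$, with Lie algebra $\mathfrak u$. There are a Levi subgroup $L\subseteq P$, a maximal torus $T\subseteq L\cap B$, and a point $x_0\in X^\circ$ fixed by $[L,L]$, with the following properties.
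\begin{enumerate}
\item The orbit $A=Tx_0$ is a torus with character lattice $M$ and identity $x_0$, and the action map $U\times A\to X^\circ$ is an isomorphism.
\item Let $f_\chi$ be the eigenfunction of weight $\chi$ with $f_\chi(x_0)=1$. For $v\in\mathcal V$ and $h_\chi\in\C[U]$, we have $v(\sum h_\chi f_\chi)=\min\{\langle v,\chi\rangle\mid h_\chi\ne0\}$.
\item Let $Y$ be a \emph{toroidal} embedding of the open $G$-orbit, meaning that no color contains a $G$-orbit. Then the complement $Y^\circ$ of the colors is the product of $U$ and a toric embedding of $A$.
\end{enumerate}
Every spherical variety has a smooth toroidal resolution. Every non-zero $v\in\mathcal V$ is a multiple of the valuation of the unique $G$-stable prime divisor in a smooth toroidal embedding $Y_v$.

We write points of $X^\circ$ as $u\cdot a$. For $\nu\in N$ we denote by $t^\nu$ the point of $A$ with $f_\chi(t^\nu)=t^{\langle\nu,\chi\rangle}$. A cocharacter $\mu$ of $T$ \emph{lifts} $\nu$ if $\mu(t)x_0=t^\nu$. Since $f_\chi(bx)=\chi(b)^{-1}f_\chi(x)$, this means $\nu=-\mu|_M$.

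\subsection*{Standard arcs}

An arc with generic point in $X^\circ$ has a \emph{$B$-order} $\nu\in N$, given by $\langle\nu,\chi\rangle=\ord_t f_\chi$. On a smooth embedding,
\begin{equation}\label{eq:order}
\nu=\sum_D\ord(D)\,\rho(D),
\end{equation}
where $D$ ranges over the $B$-stable prime divisors and $\ord(D)$ is the order of contact.

We call the arc \emph{standard of type $v$} if its $B$-order is $v\in\mathcal V$ and its $U$-coordinate has no pole. For $v\neq0$, these are the arcs on $Y_v^\circ$ with a fixed order of contact along the boundary. They form a single $J_\infty B$-orbit. If $v$ has a center on $X$, the closure of this orbit is $\cC_v$.

\subsection*{Affine charts}

Let $w\in\mathcal V\cap N$ have a center on $X$. Let $X_w$ be the complement of the $B$-stable prime divisors that do not contain this center. It is an affine $P$-stable open set, and the colors meeting it are those in $\mathcal F_w$. The cone $\sigma_w$ is strictly convex, and the vectors $\rho(D)$ spanning it are non-zero. A valuation $v\in\mathcal V$ has a center on $X_w$ if and only if $v\in\sigma_w$. In that case all standard arcs of type $v$ lie in $X_w$.

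We repeatedly use the fact that a rational map from a normal Noetherian scheme to $X_w$ is a morphism as soon as it is defined in codimension one.

\subsection*{Colors and simple roots}

For a simple root $\alpha$, let $P_\alpha\supset B$ be the minimal parabolic subgroup and $U^\alpha$ its unipotent radical. We say that $\alpha$ \emph{moves} a color if $P_\alpha$ does not preserve it. Every color is moved by some simple root. The simple roots that move no color are those of $L$.

Choose root vectors $e_{\pm\alpha}$ and a representative $n_\alpha$ of the reflection, as in $\mathrm{SL}_2$. Put $g_\alpha(y)=n_\alpha\exp(ye_\alpha)$. Then
\begin{equation}\label{eq:sl2}
g_\alpha(1/\eta)=\exp(-\eta e_\alpha)\,\alpha^\vee(-\eta)\,\exp(\eta e_{-\alpha}).
\end{equation}
Suppose that $\alpha$ is not a root of $L$, and let $x\in X^\circ$. The curve $y\mapsto g_\alpha(y)x$ leaves $X^\circ$ at one or two points. At each of them it meets transversally the open $B$-orbit of a color moved by $\alpha$, and all such colors are met. There are two points exactly when $\alpha$ or $2\alpha$ is a spherical root. In that case a color $D$ moved by $\alpha$ satisfies $\langle\rho(D),\alpha\rangle>0$, and Luna's axioms give the following property.
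\begin{equation}\label{eq:luna}
\parbox{0.82\linewidth}{Every spherical root $\gamma$ with $\langle\rho(D),\gamma\rangle>0$ is a multiple of a simple root moving $D$.}
\end{equation}

\begin{lemma}\label{pole}
Let $\varphi$ be an arc on an embedding of the open $G$-orbit. Suppose that $g_\alpha(y)\varphi$ lies in a color $D$ for some Puiseux series $y$ with a pole. Then $\varphi$ is centered on $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:sl2}, the arc $\exp(y^{-1}e_{-\alpha})\varphi$ lies in $D$. It has the same center as $\varphi$.
\end{proof}

\subsection*{Polar parts}

For a commutative $\C$-algebra $R$, possibly without unit, we put $U(R)=\exp(\mathfrak u\otimes R)$.

\begin{lemma}\label{factor}
If $R=R_1+R_2$ is a sum of two subalgebras, then $U(R)=U(R_1)\,U(R_2)$. If the sum is direct, the factorization is unique.
\end{lemma}

\begin{proof}
By induction, factor modulo the last term of the lower central series. The error is central, and it can be split additively. The same induction gives uniqueness.
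\end{proof}

In particular, every element of $U(\C((t)))$ has a \emph{polar part} in $U^-=U(t^{-1}\C[t^{-1}])$, obtained by left multiplication with an element of $U(\C[[t]])$.

By partial fractions, the lemma also gives a \emph{gluing} statement. Let $c_1,\dots,c_m\in\C$ be distinct, and let $u_i\in U(R((y-c_i)))$. There is a unique $u$ whose coordinates are $R$-linear combinations of the functions $(y-c_i)^{-j}$, $j\ge1$, and which lies in $U(R[[y-c_i]])\,u_i$ for all $i$.

\section{The generalized Nash problem}\label{sec:order}

In this section we prove Theorems~\ref{main-order} and~\ref{main-nash}.

\subsection*{The necessary condition}

\begin{lemma}\label{in-monoid}
Let $\varphi$ be an arc on $X_w$, over any field, with generic point in $X^\circ$. Then its $B$-order belongs to $\Gamma_w$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to a smooth toroidal resolution of $X$, and apply \eqref{eq:order}. Every divisor that contributes has an image meeting $X_w$. So it is either a color in $\mathcal F_w$, or a $G$-stable divisor whose valuation lies in $\sigma_w$.
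\end{proof}

\begin{proposition}\label{necessary}
If $\cC_v\supseteq\cC_w$, then $v\in\sigma_w$ and $w-v\in\Gamma_w$.
\end{proposition}

\begin{proof}
We have $0\le v\le w$ on $\C[X_w]$, so $v$ and $w-v$ lie in $\sigma_w$. We argue by induction on $\langle w-v,\chi_0\rangle$, where $\chi_0\in M$ is positive on $\sigma_w\setminus\{0\}$. Assume $v\ne w$, and let $\Phi$ be a wedge given by the curve selection lemma.

Both the special arc and the generic arc lift to a smooth toroidal resolution. There no color contains a $G$-orbit. So, after translating $\Phi$ by a general element of $G$, both arcs are standard. The special arc has type $w$, and $\Phi$ maps into $X_w$. The generic arc has a type $v'$ with $\cC_v\supseteq\cC_{v'}\supsetneq\cC_w$.

Every prime divisor $C$ of $\Spec k[[s,t]]$ defines a vector $\nu_C\in N$, by $\langle\nu_C,\chi\rangle=\ord_C(f_\chi\circ\Phi)$. Lemma~\ref{in-monoid}, applied to the completed local ring at $C$, gives $\nu_C\in\Gamma_w$. The vector attached to $\{t=0\}$ is $v'$, and the one attached to $\{s=0\}$ is zero. Restricting the functions $f_\chi\circ\Phi$ to $s=0$, we get
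\[
w=v'+\sum_C\,(C\cdot\{s=0\})\,\nu_C,
\]
where $C$ ranges over the prime divisors other than the two axes. Hence $w-v'\in\Gamma_w$. By induction $v'-v\in\Gamma_{v'}$, and $\Gamma_{v'}\subseteq\Gamma_w$ because the center of $v'$ contains that of $w$.
\end{proof}

\subsection*{Arcs through a color}

For the converse we need arcs that cross a given color near the center of $w$, with bounded polar parts. Let $R=\C[[s^{1/d}]]$, where $d$ is sufficiently divisible.

\begin{lemma}\label{color-model}
Let $w\in\mathcal V\cap N$, let $D$ be a color, and let $a\in A(R[[z]])$. There is $u\in U(R[z^{-1}])$ such that
\[
u\cdot s^w z^{\rho(D)}a
\]
is an arc in the variable $z$, over the fraction field of $R$, centered on the open $B$-orbit of $D$.
\end{lemma}

\begin{proof}
Choose a simple root $\alpha$ moving $D$. If neither $\alpha$ nor $2\alpha$ is a spherical root, put $r=0$. Otherwise let $r\ge0$ be the largest rational number such that $w+r\rho(D)\in\mathcal V$. In both cases put $w'=w+r\rho(D)$. In the second case, by \eqref{eq:luna}, we may change $\alpha$ so that $\langle w',\alpha\rangle=0$.

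Let $Y$ be a smooth toroidal embedding on which $w'$ has a center. Then $x=s^{w'}$ is an $R$-point of $Y^\circ$. Consider the morphism
\[
\psi\colon\A^1_R\to Y,\qquad y\mapsto g_\alpha(y)x.
\]
Its generic fiber meets the colors at one or two points $y_j$. By Lemma~\ref{pole} these have no pole in $s$, so they lie in $R$ after enlarging $d$.

Suppose that there are two points. Translating $x$ by $\tau\in T$ multiplies both $y_j$ by $\alpha(\tau)$. Hence $(y_1-y_2)^2$ is a non-zero constant multiple of $f_{-2\alpha}(x)=1$, and the two sections $y=y_j$ are disjoint.

By \eqref{eq:sl2}, the special fiber of $\psi$ is not contained in any color. So the colors pull back exactly to the reduced disjoint sections $y=y_j$. The $G$-stable divisors pull back as they do under $x$. Let $y_1$ correspond to $D$, and put $\zeta=y-y_1$. By the product structure of $Y^\circ$,
\[
\psi=u\cdot s^{w'}\zeta^{\rho(D)}a_1,\qquad u\in U(R((\zeta))),\quad a_1\in A(R[[\zeta]]).
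\]

Now set $z=s^r\zeta$. Then $s^{w'}\zeta^{\rho(D)}=s^wz^{\rho(D)}$ and $a\in A(R[[\zeta]])$. The units of $R[[\zeta]]$ have roots of all orders, so $a/a_1$ lifts to $T(R[[\zeta]])$. Translating by such a lift, we may assume $a_1=a$. Finally replace $u$ by its polar part in $\zeta$. It lies in $U(R[z^{-1}])$, because $\zeta^{-1}=s^rz^{-1}$.
\end{proof}

\subsection*{The sufficient condition}

\begin{proposition}\label{sufficient}
If $v\in\mathcal V\cap\sigma_w\cap N$ and $w-v\in\Gamma_w$, then $\cC_v\supseteq\cC_w$.
\end{proposition}

\begin{proof}
Write $w-v=\nu_1+\dots+\nu_m$, where each $\nu_i$ either equals $\rho(D_i)$ with $D_i\in\mathcal F_w$, or lies in $\mathcal V\cap\sigma_w\cap N$. Choose distinct $c_1,\dots,c_m\in\C^\times$. With $y=t/s$, put
\[
\tau=t^v\prod_i(t-c_is)^{\nu_i}=s^wy^v\prod_i(y-c_i)^{\nu_i}.
\]
If $\nu_i=\rho(D_i)$, let $u_i$ be given by Lemma~\ref{color-model} for the expansion of $\tau$ in $z=y-c_i$. Otherwise let $u_i=1$. Glue the $u_i$ to an element $u$. Its coordinates are $R$-linear combinations of the functions
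\[
(y-c_i)^{-j}=s^j(t-c_is)^{-j},\qquad j\ge1.
\]

We claim that $\varphi=u\cdot\tau$ is a morphism $\Spec R[t]\to X_w$. It suffices to check this in codimension one. Along $t=0$, the map $\varphi$ is a standard arc of type $v$. Along $t=c_is$, it is either a standard arc of type $\nu_i$ or an arc centered on the open $B$-orbit of $D_i$. All these arcs lie in $X_w$. Along any other prime divisor, including $s=0$, both $u$ and $\tau$ are regular. This proves the claim.

At $s=0$ we have $u=1$ and $\tau=t^w$. Thus $\varphi$ specializes a standard arc of type $v$ to a standard arc of type $w$. Since $\cC_v$ is closed and $J_\infty B$-stable, it contains $\cC_w$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-order} and~\ref{main-nash}]
Theorem~\ref{main-order} is the combination of Propositions~\ref{necessary} and~\ref{sufficient}.

Let $Z\subsetneq X$ be closed and $G$-stable, with $\Sing(X)\subseteq Z$. The connected group $G$ preserves each of the finitely many fat components of the set of arcs centered in $Z$. So these components are the maximal members among the sets $\cC_v$ with $v\in\mathcal V\cap N$ centered in $Z$. This proves Theorem~\ref{main-nash}, and its analogue for every such pair $(X,Z)$.
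\end{proof}

\section{Constructing resolutions from arcs}\label{sec:charts}

From now on $X$ satisfies $(*)$, and $Z\subsetneq X$ is a closed $G$-stable set containing $\Sing(X)$. We give two ways of showing that a valuation is not essential for $(X,Z)$.

\subsection*{Dominant lifts}

Condition $(*)$ is used only through the next lemma.

\begin{lemma}\label{lifts}
After replacing $G$ by another connected reductive group acting on $X$, with the same $N$, $\mathcal V$ and colors, every $w\in\mathcal V\cap N$ lifts to a dominant cocharacter of $T$.
\end{lemma}

\begin{proof}
Let $A_0$ be the torus with cocharacter lattice $\mathcal V\cap(-\mathcal V)\cap N$. It acts on $X$ by $G$-automorphisms, and it scales each $f_\chi$ by the corresponding character \cite[\S6]{Kno91}. Replace $G$ by the quotient of $G\times A_0$ that acts faithfully on $X$. Then $T$ acts faithfully on $U\times A$, so its character lattice is generated by $M$ and the roots.

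For each spherical root $\gamma$, choose a simple root $\alpha_\gamma$ as in $(*)$, with coefficient $c_\gamma$. Let $\mu_0$ be a rational cocharacter with $\langle\mu_0,\alpha_\gamma\rangle=-\langle w,\gamma\rangle/c_\gamma$, and which vanishes on the remaining simple roots. These values are non-negative integers.

The vector $w+\mu_0|_M$ is orthogonal to all spherical roots. So we can correct $\mu_0$ by a rational cocharacter of $A_0$ to obtain a lift $\mu$ of $w$. This $\mu$ is dominant. It is integral on $M$ and on the roots, and hence it is a cocharacter of $T$.
\end{proof}

We make this replacement. Since $\mathcal V\cap N$ generates $N$, the map $T\to A$ is now surjective on cocharacters. Its kernel is therefore connected, and so is the stabilizer $B_0$ of $x_0$ in $B$.

Fix a primitive $w\in\mathcal V\cap N$ centered in $Z$, and a dominant lift $\mu$ of $w$. Choose a homomorphic section $a\mapsto\tilde a$ of $T\to A$ which sends $t^w$ to $\mu(t)$. We write $\tilde A$ for its image, and $\tilde\nu$ for the resulting lift of $\nu\in N$. Then $B=U\tilde AB_0$, and $T$ normalizes $B_0$.

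\subsection*{Models from two torus orbits}

The first construction is a twisted form of the toric subdivision used in \cite{IK03}.

\begin{proposition}\label{two-rays}
Let $w=\nu_1+\nu_2$, with $\nu_1,\nu_2\in\sigma_w\cap N$ non-zero. Let $x_1,x_2\in Ux_0$ be points such that the limits
\[
p_i=\lim_{t\to0}\tilde\nu_i(t)\,x_i
\]
exist in $X_w$. Assume that $p_1\in Z$. Assume also that $p_2\in Z$, or that $U\tilde Ap_2$ has codimension one in $X$. Then $w$ is not essential.
\end{proposition}

\begin{proof}
The vectors $\nu_1,\nu_2$ are linearly independent, because $w$ is primitive and $\sigma_w$ is strictly convex. Let $R\subseteq\C[A]$ be spanned by the $f_\chi$ with $\langle w,\chi\rangle\ge0$. Let $R_i$ be spanned by those which also satisfy $\langle\nu_i,\chi\rangle\ge0$. Then $R=R_1+R_2$.

Write $x_i=u_ix_0$ and $h_i(a)=\tilde au_i\tilde a^{-1}$. Since $\mu$ is dominant, $h_i\in U(R)$. Lemma~\ref{factor}, applied to $h_1h_2^{-1}$, gives $g_i\in U(R_i)$ with $g_1h_1=g_2h_2$. Call this element $h$, and define an isomorphism
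\[
p\colon U\times A\to X^\circ,\qquad p(u,a)=u\,h(a)\cdot a=u\,g_i(a)\,\tilde a\,x_i\quad(i=1,2).
\]
Because $h\in U(R)$, this map extends to an automorphism of $Y_w^\circ=U\times\Spec R$. Hence $w$ pulls back to the toric valuation given by the vector $w$.

Let $\bar A$ be the affine toric variety of the cone spanned by $\nu_1$ and $\nu_2$. The last expression for $p$ shows that $p$ extends along the divisor of $U\times\bar A$ attached to $\nu_i$, and that the open stratum of this divisor maps onto $U\tilde Ap_i$. So $p$ extends to a morphism $U\times\bar A\to X_w$.

Let $W$ be the product of $U$ and the minimal toric resolution of $\bar A$. The new divisors lie over the divisor attached to $\nu_1$, so they map into $Z$. The divisor attached to $\nu_2$ either maps into $Z$ or is not exceptional.

The rays of the minimal resolution of a two-dimensional cone are spanned by its indecomposable lattice vectors. The vector $w$ is primitive and decomposable, so its center on $W$ is the intersection of two toric divisors. At least one of them maps into $Z$, and Lemma~\ref{criterion} applies.
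\end{proof}

\subsection*{Models from a simple pole}

For a root $\kappa$ of $U$, let $u_\kappa$ be the function on $X^\circ=U\times A$ given by the $\kappa$-coordinate of $\log u$. If $\alpha$ is simple, then $u_\alpha$ is a homomorphism on $U$, and the action of $U^\alpha$ on $X^\circ$ preserves both $u_\alpha$ and the $A$-coordinate.

\begin{proposition}\label{simple-chart}
Let $\alpha$ be a simple root which is not a root of $L$. Suppose that there is an arc $\varphi$ on $X_w$, centered in $Z$ and of $B$-order $w$, along which $u_\alpha$ has a pole of order exactly one. Then $w$ is not essential.
\end{proposition}

\begin{proof}
Write $\varphi=h_0\exp(qe_\alpha)\cdot\tau$. Here $h_0\in U^\alpha(\C((t)))$, the series $q$ has a simple pole, and $\tau\in t^wA(\C[[t]])$.

\emph{Step 1: $X_w$ is $P_\alpha$-stable.} Let $D$ be a color moved by $\alpha$. Choose a Puiseux series $y$ such that $g_\alpha(y)\tau\in D$. The arc $\tau$ is centered in $Y_w^\circ$, so $y$ has no pole, by Lemma~\ref{pole}. Since $U^\alpha$ is normal in $P_\alpha$, we have $g_\alpha(y-q)\varphi\in D$. By Lemma~\ref{pole} again, $\varphi$ is centered on $D$. Thus every color moved by $\alpha$ belongs to $\mathcal F_w$, and the claim follows.

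\emph{Step 2: reflecting the arc.} Put $\lambda=w-\alpha^\vee|_M$. The arc $\exp(q^{-1}e_{-\alpha})\tau$ is standard of type $w$. So \eqref{eq:sl2} shows that $n_\alpha\varphi$ has $B$-order $\lambda$, and that $u_\alpha$ has no pole along it. By Step 1, it is an arc on $X_w$ centered in $Z$. After translating it by an element of $B(\C[[t]])$, we obtain an arc
\[
\psi(t)=u_0(t)\cdot t^\lambda,\qquad u_0\in U^-,\quad u_\alpha(u_0)=0,
\]
which also lies on $X_w$ and is centered in $Z$.

\emph{Step 3: a wedge which is linear in the coordinate $u_\alpha$.} Introduce variables $s,\eta$ with $t=s\eta$. Let $\cO$ be the local ring of $\C[s,\eta]$ at the origin, and consider
\[
\Psi=g_\alpha(1/\eta)\,t^w.
\]
The point $\exp(\eta e_{-\alpha})t^w$ is an $\cO$-point of $Y_w^\circ$, and the boundary divisor pulls back to $\{t=0\}$. So \eqref{eq:sl2} gives
\[
\Psi=u_1\cdot s^w\eta^\lambda a,\qquad u_1\in U(\cO[\eta^{-1}]),\quad u_\alpha(u_1)\in\cO,\quad a\in A(\cO).
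\]
On the other hand, since $\mu$ is dominant,
\[
\Theta:=\tilde a\,\mu(s)\,\psi(\eta)=u_2\cdot s^w\eta^\lambda a,\qquad u_2\in U(\cO[\eta^{-1}]),\quad u_\alpha(u_2)=0.
\]
The map $\Theta$ is defined at the generic point of $\{\eta=0\}$, and sends it into $Z\cap X_w$.

Let $\cO_0$ be the local ring of $\C[s]$ at $0$. Then $\cO[\eta^{-1}]=\cO\oplus\eta^{-1}\cO_0[\eta^{-1}]$. By Lemma~\ref{factor} we can write
\[
u_2u_1^{-1}=gh,\qquad g\in U(\cO),\quad h\in U(\eta^{-1}\cO_0[\eta^{-1}]).
\]
As $u_\alpha(u_2u_1^{-1})$ lies in $\cO$, we have $u_\alpha(h)=0$. So $h$ takes values in $U^\alpha$, and the same is true of $n_\alpha^{-1}hn_\alpha$. Put $y=1/\eta=s/t$, and define
\[
\Phi=n_\alpha^{-1}g^{-1}\Theta=n_\alpha^{-1}h\Psi=(n_\alpha^{-1}hn_\alpha)\exp(ye_\alpha)\,t^w.
\]
The last expression shows that
\[
\Phi=u_3(s,y)\cdot t^w,\qquad u_3\in U(\cO_0[y]),\quad u_\alpha(u_3)=y.
\]
The first expression, together with Step 1, shows that $\Phi$ sends the generic point of the line $\{t=0\}$ of the $(s,t)$-plane into $Z\cap X_w$. Therefore $\Phi$ is a morphism $S\to X_w$, where $S$ is the $(s,t)$-plane with finitely many lines $s=c\ne0$ removed.

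\emph{Step 4: the model.} Write $A$ as the product of the one-parameter subgroup $t^w$ and a subtorus $A'$. Define
\[
p\colon W=(U\cap U^\alpha)\times A'\times S\to X_w,\qquad p(u,a',s,t)=u\,\tilde a'\,\Phi(s,t).
\]
For $t\ne0$, the image has $A$-coordinate $a't^w$, and its coordinate $u_\alpha$ equals $\alpha(\tilde a')\,s/t$. From these we recover $a'$, $t$ and $s$, and then $u$. So $p$ is an open immersion away from the divisor $\{t=0\}$, which maps into $Z$.

Blow up $\{s=t=0\}$, and use the chart with coordinates $(y,t)$. There $p$ is given by
\[
(u,a',y,t)\mapsto\bigl(u\,\tilde a'u_3(yt,y)\tilde a'^{-1},\,a',\,t\bigr)\in U\times A'\times\A^1=Y_w^\circ.
\]
This is an open immersion, and it takes the exceptional divisor to the boundary of $Y_w^\circ$. So the center of $w$ on $W$ is $\{s=t=0\}$, and Lemma~\ref{criterion} applies.
\end{proof}

\section{The Nash problem for spherical varieties}

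We keep the notation of Section~\ref{sec:charts}. It remains to produce the arcs required by Propositions~\ref{two-rays} and~\ref{simple-chart}. For $\nu\in N$, put
\[
\Lambda(\nu)=\{\,u\in U^-\mid u\cdot t^\nu\text{ is an arc on }X_w\,\}.
\]
Let $\Lambda_Z(\nu)$ be the subset for which this arc is centered in $Z$. Both are defined by closed conditions on the coefficients of $u$. The group $\C^\times$ acts on both sets, by
\begin{equation}\label{eq:rotation}
(\varepsilon\cdot u)(t)=\tilde\nu(\varepsilon)\,u(t/\varepsilon)\,\tilde\nu(\varepsilon)^{-1},
\end{equation}
and $B_0$ acts by conjugation. The set $\Lambda_Z(w)$ contains $1$. The argument depends on whether it contains anything else.

\subsection*{The case $\Lambda_Z(w)\ne\{1\}$}

We first reduce the order of the poles, and then move a pole to a simple root.

\begin{lemma}\label{reduce}
If $\Lambda_Z(w)\ne\{1\}$, there is a polynomial curve $u(s)$ in $\Lambda_Z(w)$ such that $u(0)=1$ and
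\[
\partial_su\cdot u^{-1}=\xi(s)/t,\qquad 0\ne\xi\in\mathfrak u[s].
\]
\end{lemma}

\begin{proof}
Since $\mu$ is dominant, the action \eqref{eq:rotation} contracts $\Lambda_Z(w)$ to $1$. So there are non-constant polynomial curves $u(s)=u(s,t)$ in $\Lambda_Z(w)$ with $u(0)=1$. Choose one for which the order $k\ge1$ of the pole in $t$ of $\omega=\partial_su\cdot u^{-1}$ is minimal. Suppose that $k\ge2$.

The map $(s,t)\mapsto u(s,t)\cdot t^w$ is a morphism $\A^2\to X_w$ which sends $\{t=0\}$ into $Z$. Substitute $s=a+bt$, and factor
\[
u(a+bt,t)=g\,u'(a,b),\qquad g\in U(\C[a,b,t]),\quad u'\in U(t^{-1}\C[a,b,t^{-1}]).
\]
Then $u'(a,b)\in\Lambda_Z(w)$ for all $a,b\in\C$, and $u'(0,0)=1$. Differentiating with respect to $b$ gives
\[
t\,\omega(a+bt,t)=\partial_bg\cdot g^{-1}+\Ad(g)\bigl(\partial_bu'\cdot u'^{-1}\bigr).
\]
Hence $\partial_bu'\cdot u'^{-1}$ has a pole of order exactly $k-1$. In particular $u'$ depends on $b$.

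Write $\log u'=\sum p_{ij}a^ib^j$. Let $r$ be the minimum of $i/j$ over the non-zero terms with $j\ge1$. As $a\to0$, the curves $c\mapsto u'(a,a^{-r}c)$ converge to
\[
c\mapsto\exp\Bigl(\sum_{i=rj}p_{ij}c^j\Bigr).
\]
This is a non-constant polynomial curve in $\Lambda_Z(w)$ through $1$. Its logarithmic derivative has a pole of order at most $k-1$, which contradicts the choice of $k$.
\end{proof}

\begin{proposition}\label{fat-fiber}
If $\Lambda_Z(w)\ne\{1\}$, then $w$ is not essential.
\end{proposition}

\begin{proof}
We construct an arc as in Proposition~\ref{simple-chart}. Let $\varphi_s=u(s)\cdot t^w$, with $u(s)$ as in Lemma~\ref{reduce}. Let $\mathfrak e\subseteq\mathfrak u$ be the span of the coefficients of $\xi$.

Let $\Omega\subseteq G$ be the set of elements which keep the center of $t^w$ inside $Y_w^\circ$. It is open, it contains $1$, and it is stable under left multiplication by $P$. For $g\in\Omega$ the arc $g\varphi_0$ is standard of type $w$. Hence, for general $s$, the arc $g\varphi_s$ lies on $X_w$ and is centered in $Z$.

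Suppose that $g\in\Omega$ and that $\Ad(g)\mathfrak e$ lies in the sum of the positive root spaces. Then $g\,u(s)\,g^{-1}$ takes values in the unipotent radical of $B$, so $g\varphi_s$ has $B$-order $w$. Let $\xi_\beta(s)$ be the root coordinates of $\Ad(g)\xi(s)$.

Define the \emph{level} of a root as the sum of its coefficients on the simple roots outside $L$. If $\kappa$ has level one, then along $g\varphi_s$ we have
\begin{equation}\label{eq:ode}
t\,\partial_su_\kappa=\xi_\kappa+\sum_\beta N_\beta\,\xi_\beta\,u_{\kappa-\beta}.
\end{equation}
Here the $N_\beta$ are constants, and $\beta$ ranges over the positive roots of $L$ such that $\kappa-\beta$ is a root. Indeed, $U$ acts on the coordinates of level one by translations, and $[L,L]$ acts on them linearly.

Consider $\mathcal G=\{g\in\Omega\mid\Ad(g)\mathfrak e\subseteq\mathfrak u\}$. This set is non-empty and stable under $P$. There are two cases.

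\emph{Case 1: a root of level one occurs in $\Ad(g)\mathfrak e$ for some $g\in\mathcal G$.} The part of $\mathfrak u$ of level one is a sum of irreducible $L$-modules, whose lowest weights are the simple roots outside $L$. After multiplying $g$ by an element of $L$, we have $\xi_\alpha\ne0$ for such a root $\alpha$. Then \eqref{eq:ode} reads $t\,\partial_su_\alpha=\xi_\alpha$. So $u_\alpha$ has a simple pole along $g\varphi_s$ for general $s$.

\emph{Case 2: only roots of level at least two occur, for all $g\in\mathcal G$.} Suppose that $\Ad(P_\alpha g)\mathfrak e\subseteq\mathfrak u$ for all $g\in\mathcal G$ and all simple roots $\alpha$. Then the closure of $\mathcal G$ is stable under every $P_\alpha$, so it is $G$. It follows that $\Ad(G)\mathfrak e$ spans a non-zero ideal of $\operatorname{Lie}G$ inside $\mathfrak u$, which is impossible.

Since $P_\alpha=B\exp(\C e_{-\alpha})B$, there are therefore $g\in\mathcal G$ and a simple root $\alpha$ outside $L$ such that $\exp(\C e_{-\alpha})$ takes $\Ad(g)\mathfrak e$ out of $\mathfrak u$. This means that a root $\beta+j\alpha$ occurs in $\Ad(g)\mathfrak e$, where $\beta$ is a positive root of $L$ and $j\ge2$. Choose $\beta$ of minimal height, and then $j$ minimal.

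The $\alpha$-string through $\beta$ starts at $\beta$, so $\langle\alpha^\vee,\beta\rangle\le-2$. Hence $\langle\beta^\vee,\alpha\rangle=-1$, and the reflection in $\beta$ exchanges $\alpha$ with $\kappa=\alpha+\beta$.

Replace $g$ by $\exp(ce_{-\alpha})g$, with $c\ne0$ small. We still have $g\in\Omega$, and $\Ad(g)\mathfrak e\subseteq\operatorname{Lie}U^\alpha$. Thus $\xi_\alpha=0$, so $u_\alpha$ is independent of $s$ and has no pole. By the minimality of $\beta$, equation \eqref{eq:ode} becomes
\[
t\,\partial_su_\kappa=\xi_\kappa+N_\beta\,\xi_\beta\,u_\alpha.
\]
As $c\to0$, the polynomial $\xi_\kappa$ vanishes to order exactly $j-1$, while $\xi_\beta$ vanishes to order $j$ and $u_\alpha|_{t=0}$ stays bounded. So the right-hand side is non-zero at $t=0$. For general $s$, the function $u_\kappa$ then has a simple pole along $g\varphi_s$.

Finally, translate $g\varphi_s$ by a representative in $[L,L]$ of the reflection in $\beta$. This preserves $X_w$, $Z$ and the $B$-order, and it moves the simple pole to $u_\alpha$.
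\end{proof}

\subsection*{The case $\Lambda_Z(w)=\{1\}$}

\begin{proposition}\label{thin-fiber}
Assume that $\Lambda_Z(w)=\{1\}$. Assume also that
\[
w=v+\rho(D_1)+\dots+\rho(D_m),
\]
where $m\ge1$, $D_i\in\mathcal F_w$, and $v\in\mathcal V\cap\sigma_w\cap N$ is centered in $Z$. Then $w$ is not essential.
\end{proposition}

\begin{proof}
For $c\in\C^m$ put $\tau_c=t^v\prod_i(t-c_i)^{\rho(D_i)}$. Let $\mathcal S$ be the set of pairs $(c,u)$, with $u\in U(\C(t))$ and $u(\infty)=1$, such that $\varphi=u\cdot\tau_c$ is a morphism $\A^1\to X_w$ with $\varphi(0)\in Z$.

The set $\mathcal S$ is an affine algebraic set. To see this, note first that each generator of $\C[X_w]$ pulls back under $\varphi$ to a polynomial of bounded degree. The remaining conditions are closed. We prescribe the polynomials $f_\chi\circ\varphi$ for $f_\chi\in\C[X_w]$, which forces $\varphi$ to meet $X^\circ$. We require $\varphi(0)\in Z$. Finally, for each root $\kappa$ of $U$ we choose $\chi$ with $u_\kappa f_\chi\in\C[X_w]$, and we require $(u_\kappa f_\chi)\circ\varphi$ to have degree less than $\langle w,\chi\rangle$.

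The group $\C^\times$ acts on $\mathcal S$ by $c\mapsto\varepsilon c$ and $\varphi(t)\mapsto\mu(\varepsilon)\varphi(t/\varepsilon)$. Since $\mu$ is dominant, this action contracts $\mathcal S$ to the point $(0,1)$. The projection $\pi\colon\mathcal S\to\C^m$ is equivariant, and $\pi^{-1}(0)=\Lambda_Z(w)$ is a single point. By the graded Nakayama lemma, $\pi$ is finite.

The proof of Proposition~\ref{sufficient} gives points of $\mathcal S$, over a field of Puiseux series, lying above $(c_1s,\dots,c_ms)$ for all distinct $c_i\in\C^\times$. So $\pi$ is dominant, and therefore surjective.

Put $D=D_1$, $\nu_1=w-\rho(D)$ and $\nu_2=\rho(D)$. For $c=(1,0,\dots,0)$ we have $\tau_c=t^{\nu_1}(t-1)^{\nu_2}$, and $u$ can have poles only at $0$ and $1$. By gluing, the polar parts at these two points can be chosen independently. At each point, the unit factor in $\tau_c$ is removed by translating with an arc in $T$. We obtain a bijection
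\[
\pi^{-1}(c)\simeq\Lambda_Z(\nu_1)\times\Lambda(\nu_2).
\]
So both factors are finite and non-empty. Their elements are then fixed by the connected groups $\C^\times$ and $B_0$.

Choose any $u_1\in\Lambda_Z(\nu_1)$. Choose $u_2\in\Lambda(\nu_2)$ so that $u_2\cdot t^{\nu_2}$ is centered on the open $B$-orbit of $D$; any arc transversal to that orbit provides one. Put $x_i=u_i(1)x_0$. Setting $\varepsilon=t$ in \eqref{eq:rotation}, we find
\[
u_i(t)\cdot t^{\nu_i}=\tilde\nu_i(t)\,x_i.
\]
Thus the limits $p_i$ of Proposition~\ref{two-rays} exist in $X_w$, and $p_1\in Z$. The point $x_2$ is fixed by $B_0$, and hence so is $p_2$. Therefore $U\tilde Ap_2=Bp_2$ is dense in $D$, and Proposition~\ref{two-rays} applies.
\end{proof}

\subsection*{Bijectivity of the Nash map}

Theorem~\ref{main-bij} is the case $Z=\Sing(X)$ of the following statement.

\begin{theorem}
Let $X$ be a spherical variety satisfying $(*)$. Let $Z\subsetneq X$ be a closed $G$-stable set containing $\Sing(X)$. Then every essential valuation of $(X,Z)$ is a Nash valuation.
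\end{theorem}

\begin{proof}
The set $Z$ remains stable after the replacement made in Lemma~\ref{lifts}, because the connected group $A_0$ preserves each of the finitely many $G$-orbits.

Let $w$ be essential. There is an equivariant resolution, which is an isomorphism over $X\setminus Z$, and on which the preimage of $Z$ is a divisor. So $w$ is a primitive element of $\mathcal V\cap N$.

Suppose that $w$ is not a Nash valuation. Then some $v\prec w$ is centered in $Z$. There are finitely many such $v$, because $\sigma_w$ is strictly convex. Choose a maximal one.

Write $w-v$ as a sum of vectors $\rho(D)$ with $D\in\mathcal F_w$ and of non-zero vectors $\nu\in\mathcal V\cap\sigma_w\cap N$. If such a $\nu$ is not centered in $Z$, its generic arc is centered at a smooth point of $X_w$. Then \eqref{eq:order} expresses $\nu$ as a sum of vectors attached to $B$-stable prime divisors of $X_w$. So we may assume that each $\nu$ is either centered in $Z$ or is the valuation of a $G$-stable prime divisor of $X$.

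Suppose that some $\nu$ occurs. Then $v+\nu$ lies in $\mathcal V\cap\sigma_w$, it is centered in $Z$, and $v\prec v+\nu\preceq w$. By maximality $w=v+\nu$. Proposition~\ref{two-rays}, with $x_1=x_2=x_0$, shows that $w$ is not essential.

If no $\nu$ occurs, then $w-v$ is a non-empty sum of vectors $\rho(D)$ with $D\in\mathcal F_w$. By Proposition~\ref{fat-fiber} or Proposition~\ref{thin-fiber}, the valuation $w$ is again not essential. In both cases we have a contradiction.
\end{proof}

\begin{corollary}\label{classes}
The Nash map is bijective for:
\begin{enumerate}
\item horospherical varieties;
\item normal $H\times H$-equivariant embeddings of a connected reductive group $H$, and in particular normal reductive monoids;
\item spherical varieties whose generic stabilizer is contained in a Borel subgroup;
\item Schubert varieties, in a full flag variety of any type, which are spherical under a Levi subgroup.
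\end{enumerate}
\end{corollary}

\begin{proof}
We check $(*)$. In (1) there are no spherical roots. In (2) they have the form $\alpha+\alpha'$ or $(\alpha+\alpha')/2$, for matching simple roots of the two factors, and their supports are disjoint. In (3) all spherical roots are simple roots, by a result of Luna; see \cite{Avd15}. Finally, (4) is a special case of (3), since the stabilizer of a point of the full flag variety in a Levi subgroup is contained in a Borel subgroup of that Levi subgroup.
\end{proof}

\subsection*{Two examples}

Consider $X=\{xy=z^2-u^m\}$ with $m\ge2$. It is spherical under $\mathrm{SO}_3\times\C^\times$. Use the coordinates $(a,b)=(v(x),v(u))$ on $N=\mathbb Z^2$. The valuation cone is $2a\le mb$, and each color has $\rho(D)=(1,0)$. For $w$ centered at the origin we get $\Gamma_w=\mathbb Z_{\ge0}^2$. So $(1,1)$ is the only Nash valuation.

For $m$ even the spherical root is the simple root $\alpha$, and Theorem~\ref{main-bij} applies. For $m$ odd it is $2\alpha$, and Johnson and Koll\'ar show that $(2,1)$ is essential when $m\ge5$ \cite{JK13}. Thus $(*)$ cannot be omitted.

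Next, let $X$ be the quotient of
\[
\{(Q,u)\in\mathrm{Mat}_2\times\A^1\mid\det Q=u^2\}
\]
by the involution $(Q,u)\mapsto(-Q,u)$. It is a normal reductive monoid with an isolated singularity. Let $a$ be the order of the entries of $Q$, and let $b$ be the order of $u$. Then $N=\frac12\mathbb Z\times\mathbb Z$, the valuation cone is $a\le b$, and the only color has $\rho(D)=(1,0)$.

For $w$ centered at the singular point, $\Gamma_w$ consists of all lattice points of the first quadrant except the points $(a,0)$ with $a\notin\mathbb Z$. So there are exactly two Nash valuations, $(\frac12,1)$ and $(1,1)$, and they are the only essential valuations. The first is pointwise smaller than the second. Hence, unlike in the toric case, the pointwise order does not determine the Nash valuations. A phenomenon of this kind was found in \cite{BLM22} for torus actions of complexity one.

\end{document}
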